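# Self-covering manifolds beyond abelian fundamental groups: polycyclic finiteness and a solvable counterexample

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the finiteness and circle-fibering theorems for self-covering spaces, due to Qin–Su–Wang and Qin–Su, from abelian to virtually polycyclic fundamental groups. In particular, every closed self-covering manifold of dimension at least 6 with torsion-free nilpotent fundamental group fibers over the circle. We also show that finiteness fails for finitely presented solvable groups. In every dimension $n\ge5$ we construct a closed smooth manifold with fundamental group $G\times\mathbb Z$ which is diffeomorphic to each of its covers with group $G\times k\mathbb Z$, but whose infinite cyclic cover is not finitely dominated. This answers a question of Qin, Su and Wang.

## 1. Introduction

Let $X$ be a connected CW complex with fundamental group $\pi$. For $\Gamma\le\pi$, write $X_\Gamma$ for the corresponding cover. If $\pi=G\rtimes\mathbb Z$, write $X_k$ for the cover with group $G\rtimes k\mathbb Z$. We say that $X$ has *finite type* if it is homotopy equivalent to a complex with finite skeleta. CAT means DIFF, PL or TOP.

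A homotopy equivalence $h:X\to X'$ onto a nontrivial cover, followed by the covering projection, is a self-map $f$ of $X$. It induces an endomorphism $\varphi$ of $\pi$. For any endomorphism $\varphi$, put
$$K=K(\pi,\varphi)=\bigcap_{n\ge0}\varphi^n(\pi).$$
The *cyclic case* is the case where $\pi=G\rtimes\mathbb Z$, $X'=X_k$ with $k>1$, and $\varphi(G)=G$. In that case $K=G$.

### Previously known results

Qin, Su and Wang [QSW, Theorems A and B] treated the cyclic case for finitely generated abelian $\pi$. They proved that finite type and finite domination pass from $X$ to $X_G$. For free abelian $\pi$, they deduced that a closed manifold of dimension at least 6 fibers over $S^1$, with a constraint on its monodromy. They asked whether the finiteness theorem holds for every finitely presented $G$ (Question 7.1). They also asked for a proof avoiding commutative algebra (Question 7.2).

The strongest later results known to me are those of Qin and Su [QS]. For finitely generated abelian $\pi$ and an arbitrary cover $X'$, they proved that $X_K$ inherits both finiteness properties. They deduced fibering theorems over circles and tori.

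For nonabelian groups, Qin and Su gave examples with $\pi=BS(2,3)$ in which $K$ is neither normal nor finitely generated. They asked whether self-coverings are pulled back from self-coverings of aspherical manifolds, and left open the case in which $K$ is normal and finitely presented.

### New results

**Theorem A.** *Let $X$ be a connected CW complex with virtually polycyclic fundamental group $\pi$. Let $f:X\to X$ be a based map inducing isomorphisms on $\pi_i$ for all $i\ge2$, and let $K=K(\pi,f_\#)$. If $X$ has finite type, or is finitely dominated, then the same holds for $X_\Gamma$ whenever $K\le\Gamma\le\pi$.*

Here $K$ need not be normal. For example, the endomorphism $x\mapsto x$, $y\mapsto y^2$ of the Heisenberg group has $K=\langle x\rangle$.

**Theorem B.** *Let $M$ be a closed connected CAT manifold of dimension at least 6 with torsion-free virtually polycyclic fundamental group $\pi$. Let $h:M\to M'$ be a homotopy equivalence onto a nontrivial cover.*

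1. *Every epimorphism $\pi\to\mathbb Z$ vanishing on $K$ is induced by a CAT bundle projection $M\to S^1$.*
2. *If $\pi$ is nilpotent, such an epimorphism exists, so $M$ fibers over $S^1$.*
3. *In the cyclic case, $M$ fibers with a fiber $F$ such that $\pi_1F=G$. Let $\mu$ be the monodromy, and let $\varphi$ act on $\pi/G$ as multiplication by $\kappa=\pm k$. Then $g\mu\simeq\mu^\kappa g$ for some homotopy equivalence $g:F\to F$. If $h$ is a CAT isomorphism, one can take $g$ to be a CAT automorphism with $g\mu$ pseudo-isotopic to $\mu^\kappa g$.*
4. *If $\pi$ is nilpotent and $K$ is normal, there is an approximate fibration $p:M\to B$ onto a nilmanifold with fundamental group $\pi/K$. The map $f$ is the homotopy pullback along $p$ of a self-covering of $B$.*

**Theorem C.** *Let $G$ be the group of invertible upper triangular $3\times3$ matrices over $\mathbb F_2[\xi,\xi^{-1},(1+\xi)^{-1}]$. It is finitely presented and solvable. For every $n\ge5$ there is a closed smooth $n$-manifold $M$ with $\pi_1M=G\times\mathbb Z$ such that:*

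1. *For every $k\ge1$ there is a diffeomorphism $M\to M_k$ inducing the identity on $G$.*
2. *For every finite-index subgroup $\pi'\le\pi_1M$ and every nonzero homomorphism $\chi:\pi'\to\mathbb Z$, the cover $M_{\ker\chi}$ is not homotopy equivalent to a complex with finite 2-skeleton.*

*In particular, $M_G$ is not finitely dominated, and no finite cover of $M$ fibers over $S^1$.*

Thus Question 7.1 of [QSW] has a negative answer. Moreover, "polycyclic" cannot be replaced by "solvable" in Theorem A, even when $K$ is a finitely presented direct factor.

The bound $n\ge5$ is optimal. A closed manifold homotopy equivalent to a nontrivial finite cover of itself has Euler characteristic zero. In dimensions at most 4, an infinite cyclic cover of such a manifold is finitely dominated whenever its fundamental group is finitely presented [HK].

Theorems A and B rest on an algebraic result. All modules are left modules. A *$\varphi$-module* is a finitely generated $\mathbb Z\pi$-module $V$ together with an additive bijection $\theta:V\to V$ satisfying $\theta(gv)=\varphi(g)\theta(v)$.

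**Theorem D.** *Let $\varphi$ be any endomorphism of a virtually polycyclic group $\pi$. Then every $\varphi$-module is finitely generated over $\mathbb Z[K(\pi,\varphi)]$.*

## 2. Standard facts, and the cyclic case

We use four standard algebraic facts.

**(F1)** If a virtually polycyclic group $H$ acts on a Noetherian ring $R$, then the skew group ring $R\rtimes H$ is Noetherian (Hall; see [MR, 1.5.12]).

**(F2)** A virtually polycyclic group has a torsion-free finite-index subgroup with nilpotent commutator subgroup. A finitely generated torsion-free nilpotent group $L$ has a functorial rational Lie algebra $\mathfrak l$, with $L\subset\exp\mathfrak l$. Injective endomorphisms of $L$ induce automorphisms of $\mathfrak l$. The upper central series of $L$ is cut out by that of $\mathfrak l$, and its factors are lattices in those of $\mathfrak l$ (Mal'cev; see [Se]).

**(F3)** If $R\subset R'$ are commutative Noetherian rings and $V$ is any $R'$-module, then $\operatorname{Ass}_RV=\{Q\cap R:Q\in\operatorname{Ass}_{R'}V\}$ [Ma, (9.A)].

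**(F4)** The multiplicative group of a finitely generated field $F$ is the product of a finite group and a free abelian group. Indeed, $F$ is the fraction field of a finitely generated normal domain $D$. The group $D^\times$ is finitely generated [Sa], and $F^\times/D^\times$ embeds in the free abelian group of divisors.

The cyclic case has a short direct proof, which is independent of the later sections. Together with Wall's criterion in §5, it answers Question 7.2 of [QSW].

**Proposition 2.1.** *Let $\pi=G\rtimes\langle t\rangle$ with $\mathbb ZG$ Noetherian. Suppose that $\varphi(G)=G$ and $\varphi(t)\in Gt^{\pm k}$, where $k\ge2$. Then every $\varphi$-module $V$ is finitely generated over $\mathbb ZG$.*

*Proof.* After squaring $\varphi$ and $\theta$, we may assume the sign is positive. Both $t$ and $\theta$ permute the $\mathbb ZG$-submodules $U$ of $V$, and $\theta tU=t^k\theta U$.

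Choose a finitely generated $\mathbb ZG$-submodule $V_0$ with $V=\sum_it^iV_0$, and put $U_j=\sum_{i\le j}t^iV_0$. For large $c$ we have $\theta V_0\subset U_c$ and $V_0+\dots+t^{k-1}V_0\subset\theta U_c$. Hence
$$U_{k(j-c)}\subset\theta U_j\subset U_{kj+c}\qquad(j\in\mathbb Z).$$
So there are $a<b$ with $\theta U_a\subset U_{a-1}$ and $\theta^{-1}U_b\subset U_b$.

The chain $U_a\subset\theta^{-1}U_a\subset\theta^{-2}U_a\subset\cdots$ lies in $U_b$. It stabilizes because $U_b/U_a$ is Noetherian. Thus $U_a=\theta U_a=U_{a-1}$, and so $U_j=V$ for all $j$.

In particular $V_0\subset\sum_{i=1}^mt^{-i}V_0$ for large $m$. Replacing $t$ by $t^{-1}$ gives $V_0\subset\sum_{i=1}^mt^iV_0$ for large $m$. Hence $V=\sum_{|i|\le m}t^iV_0$. ∎

## 3. Endomorphisms of virtually polycyclic groups

In this section and the next, $\pi$ is virtually polycyclic. Call an injective endomorphism of $\mathbb Z^r$ *unit-free* if none of its eigenvalues is an algebraic unit.

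**Lemma 3.1.** *Any endomorphism $\varphi$ is injective on $\varphi^r(\pi)$ for large $r$, and restricts to an automorphism of $K(\pi,\varphi)$.*

*Proof.* The chain $\ker\varphi^r$ stabilizes, which gives the first assertion. The second follows because an injective map preserves intersections. ∎

**Lemma 3.2.** *Let $\varphi$ be injective. After replacing $\pi$ by a $\varphi$-invariant subgroup of finite index, and $\varphi$ by a power, there is a torsion-free nilpotent normal subgroup $N$ such that:*

- *$\varphi(N)\subset N$, and $\pi=N\varphi^n(\pi)$ for all $n$;*
- *$\varphi$ restricts to a unit-free endomorphism of the center of $N$.*

*Proof.* The intersection of all subgroups of index at most $m$ has finite index and is invariant under all endomorphisms. By (F2), we may therefore assume that $\pi$ is torsion-free and $D=[\pi,\pi]$ is nilpotent.

Let $\mathfrak d$ be the Lie algebra of $D$. Since $D$ acts trivially on the upper central factors of $\mathfrak d$, the composition factors of the $\pi$-module $\mathfrak d\otimes\mathbb C$ are one-dimensional. They are given by finitely many characters of $\pi$.

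The representations $\operatorname{Ad}$ and $\operatorname{Ad}\circ\varphi$ on $\mathfrak d$ are isomorphic, so precomposition with $\varphi$ permutes these characters. Pass to a power of $\varphi$ fixing each of them, and let $L$ be their common kernel. Then $D\subset L$, and
$$\varphi(g)\in Lg\qquad\text{for all }g\in\pi.\tag{1}$$
The group $L$ acts unipotently on the upper central factors of $D$, and $L/D$ is abelian. So $L$ is nilpotent.

Let $\Phi$ be the automorphism of $\mathfrak l$ induced by $\varphi$. Its eigenvalues are algebraic integers, by (F2). Let $\mathfrak n$ be the sum of its generalized eigenspaces for the eigenvalues that are not units. This subspace is Galois invariant, hence rational. It is an ideal, because $[\mathfrak l_\lambda,\mathfrak l_\nu]\subset\mathfrak l_{\lambda\nu}$ and a nonunit times an algebraic integer is a nonunit. Put $N=L\cap\exp\mathfrak n$. Then $\varphi$ preserves $N$ and its center, and is unit-free on the center.

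To see that $N$ is normal, take $g\in\pi$ and write $\varphi(g)=lg$ with $l\in L$. Then
$$\operatorname{Ad}(g)\,\Phi\operatorname{Ad}(g)^{-1}=\operatorname{Ad}(l)^{-1}\Phi .$$
The right side preserves $\mathfrak n$. Since $\operatorname{Ad}(l)$ is trivial on the upper central factors of $\mathfrak l$, the right side has the same eigenvalues as $\Phi$ on both $\mathfrak n$ and $\mathfrak l/\mathfrak n$. Its nonunit subspace is therefore $\mathfrak n$. The nonunit subspace of the left side is $\operatorname{Ad}(g)\mathfrak n$. Hence $\operatorname{Ad}(g)\mathfrak n=\mathfrak n$.

Finally, all eigenvalues of $\Phi$ on $\mathfrak l/\mathfrak n$ are units. So $\varphi$ has determinant $\pm1$ on each upper central factor of the torsion-free nilpotent group $L/N$. This gives $L=N\varphi(L)$. By (1), $\pi=N\varphi(\pi)$, and iterating gives $\pi=N\varphi^n(\pi)$. ∎

**Lemma 3.3.** *Let $A$ be a free abelian normal subgroup of $\pi$ on which $\varphi$ restricts to a unit-free endomorphism. Then the image of $K(\pi,\varphi)$ has finite index in $\bar K=K(\pi/A,\varphi)$.*

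*Proof.* Let $E\le\pi$ be the preimage of $\bar K$. By Lemma 3.1, $\varphi$ induces an automorphism of $E/A$. Hence
$$E=A\,\varphi^n(E),\qquad A\cap\varphi^n(E)=\varphi^n(A).$$
The subgroup $\varphi^n(A)$ is normalized by $A$ and by $\varphi^n(E)$, so it is normal in $E$. Form the $E$-module $\hat A=\varprojlim A/\varphi^n(A)$, written additively.

For $g\in E$, write $g=a_nx_n$ with $a_n\in A$ and $x_n\in\varphi^n(E)$. The classes of the $a_n$ define an element $c(g)\in\hat A$. Directly from the definition,
$$c(gg')=c(g)+g\cdot c(g'),\qquad c(\varphi g)=\varphi c(g),\qquad c^{-1}(0)=\bigcap_n\varphi^n(E).$$

Let $\Lambda$ be the additive span of $c(E)$, and let $A_0=c(A)$ be the image of $A$ in $\hat A$. By the first identity, $\Lambda$ is the $E$-module generated by the values of $c$ on a finite generating set of $E$. The action of $\mathbb ZE$ factors through its image in $\operatorname{End}(A)$. So $\Lambda$ is a finitely generated abelian group.

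Since $E=A\varphi(E)$, the map $\varphi$ is surjective on $\Lambda/A_0$. Its eigenvalues on $(\Lambda/A_0)\otimes\mathbb Q$ are therefore units. By Nakayama's lemma there is also a polynomial $p\in\mathbb Z[x]$ with $p(0)=1$ and $p(\varphi)\Lambda\subset A_0$.

Let $q$ be the characteristic polynomial of $\varphi|_A$. Then $p(\varphi)q(\varphi)\Lambda=0$. The operator $p(\varphi)$ is invertible on $\hat A$, because $\varphi$ is nilpotent on each $A/\varphi^n(A)$. Hence $q(\varphi)\Lambda=0$. No root of $q$ is a unit, so $(\Lambda/A_0)\otimes\mathbb Q=0$. Thus $\Lambda/A_0$ is finite.

The set $c^{-1}(A_0)$ is the stabilizer of $0$ for the affine action $z\mapsto c(g)+gz$ of $E$ on $\Lambda/A_0$. It is therefore a subgroup of finite index. If $c(g)=c(a)$ with $a\in A$, then $c(a^{-1}g)=0$, so $g\in A\,K(\pi,\varphi)$. The lemma follows. ∎

## 4. Proof of Theorem D

The main step is the following proposition. The use of associated primes follows [QSW], and Step 1 is a standard device for polycyclic group rings [Ro].

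**Proposition 4.1.** *Let $\varphi$ be injective, and let $A$ be a free abelian normal subgroup on which $\varphi$ restricts to a unit-free endomorphism. Suppose that $\pi=C_\pi(A)\varphi^n(\pi)$ for all $n$. Then every nonzero $\varphi$-module $V$ contains a nonzero element with finite $A$-orbit.*

*Proof.* The ascending HNN extension $\langle\pi,\theta\mid\theta g\theta^{-1}=\varphi(g)\rangle$ acts on $V$. In this group put $A_n=\theta^{-n}A\theta^n$. Then
$$A=A_0\subset A_1\subset A_2\subset\cdots,$$
each inclusion has finite index, and $\pi$ normalizes every $A_n$.

Let $R_n=\mathbb ZA_n$. Let $d$ be the minimum of the Krull dimensions $\dim R_0/P$ over $P\in\operatorname{Ass}_{R_0}V$. Put
$$\mathcal P_n=\{P\in\operatorname{Ass}_{R_n}V:\dim R_n/P=d\}.$$
The group $\pi$ acts on $\mathcal P_n$ by conjugation. By (F3) and the integrality of $R_{n+1}$ over $R_n$, contraction gives equivariant surjections $\mathcal P_{n+1}\to\mathcal P_n$.

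*Step 1: finiteness of orbits.* For $P\in\mathcal P_0$, let $V[P]=\{v:Pv=0\}$. The annihilator of any nonzero element is contained in an associated prime. By the minimality of $d$, every nonzero element of $V[P]$ therefore has annihilator exactly $P$.

The primes in $\mathcal P_0$ are pairwise incomparable, so the sum of the $V[P]$ is direct. The group $\pi$ permutes the summands, and $V$ is Noetherian by (F1). Hence $\mathcal P_0$ has finitely many $\pi$-orbits.

Moreover, $V[P]$ is a Noetherian module over the stabilizer of $P$. Indeed, each of its submodules $U$ is recovered as $(\mathbb Z\pi\cdot U)\cap V[P]$.

*Step 2: the contractions are bijective.* Conjugation by $\theta^n$ identifies $\mathcal P_n$ with $\mathcal P_0$. Each contraction then becomes the surjection
$$\gamma:\mathcal P_0\to\mathcal P_0,\qquad\gamma(P)=\varphi^{-1}(P).$$
It satisfies $\gamma(\varphi(g)\cdot P)=g\cdot\gamma(P)$.

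Extend $\gamma$ linearly to the permutation module $\mathbb Z[\mathcal P_0]$, which is Noetherian by Step 1. The subgroup $\ker\gamma^n$ is invariant under $\varphi^n(\pi)$, and $C_\pi(A)$ acts trivially. So $\ker\gamma^n$ is a $\pi$-submodule. These kernels stabilize, and a surjective endomorphism whose iterated kernels stabilize is injective.

*Step 3: a vector space over a tower of fields.* Fix $P_0\in\mathcal P_0$ with stabilizer $H$. Let $P_n$ be the unique member of $\mathcal P_n$ above $P_0$. By uniqueness, $H$ stabilizes $P_n$. Hence $H$ acts on the fields
$$F_n=\operatorname{Frac}(R_n/P_n),\qquad F_\infty=\bigcup_nF_n.$$

By Step 1, $U=F_0\otimes_{R_0}V[P_0]$ contains $V[P_0]$ and is finitely generated over $F_0\rtimes H$. It is also a module over $F_0\otimes_{R_0}R_n$. This ring is a product of local Artinian rings, indexed by the primes $Q$ of $R_n$ above $P_0$.

If the component of $U$ at $Q$ is nonzero, it contains an element whose annihilator in $R_n$ is $Q$. Clearing denominators shows that $Q\in\mathcal P_n$, so $Q=P_n$. Therefore $P_n$ acts nilpotently on $U$, and $P_nU\ne U$.

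The $P_nU$ thus form an increasing chain of proper $F_0\rtimes H$-submodules of a finitely generated module. Consequently
$$W=U\Big/\bigcup_nP_nU$$
is nonzero. It is an $F_\infty$-vector space with a semilinear $H$-action, and it is finitely generated over $F_0\rtimes H$.

*Step 4: the tower stabilizes.* Make $F_\infty\otimes_{F_n}W$ a module over $F_\infty\rtimes H$ by letting $F_\infty$ act on the first factor and $H$ act diagonally. For $n=0$ this module is finitely generated, hence Noetherian by (F1). So the surjections
$$F_\infty\otimes_{F_n}W\longrightarrow F_\infty\otimes_{F_{n+1}}W$$
are isomorphisms for all large $n$.

Choose an $F_{n+1}$-basis of $W$. The displayed map is then a nonempty direct sum of copies of the multiplication map $F_\infty\otimes_{F_n}F_{n+1}\to F_\infty$. Hence $F_{n+1}=F_n$ for all large $n$, and $F_\infty$ is a finitely generated field.

*Step 5: conclusion.* Let $A_\infty=\bigcup_nA_n$. Since $A_\infty/A$ is torsion, $\operatorname{Hom}(A_\infty,\mathbb Z)$ embeds in $\operatorname{Hom}(A,\mathbb Z)$. Conjugation by $\theta$ is an automorphism of $A_\infty$, so the transpose of $\varphi|_A$ is an automorphism of this sublattice. As $\varphi|_A$ is unit-free, $\operatorname{Hom}(A_\infty,\mathbb Z)=0$.

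By (F4), the natural homomorphism $A_\infty\to F_\infty^\times$ has finite image. So $a-1\in P_0$ for all $a$ in a finite-index subgroup of $A$. That subgroup acts trivially on $V[P_0]\ne0$. ∎

**Proof of Theorem D.** We use induction on the Hirsch length of $\pi$. Let $V$ be a $\varphi$-module.

Applying $\theta^r$ to a generating set shows that $V$ is finitely generated over $\varphi^r(\pi)$. By Lemma 3.1, we may therefore assume that $\varphi$ is injective. Next make the replacements of Lemma 3.2. They keep $V$ finitely generated and do not enlarge $K$. If $N=1$, then $K=\pi$ and we are done.

Otherwise let $A\ne1$ be the center of $N$. It satisfies the hypotheses of Proposition 4.1. Let $V_1\subset V$ consist of the elements with finite $A$-orbit. This is a submodule because $A$ is normal. We have $\theta V_1=V_1$ because $\varphi(A)$ has finite index in $A$. Since $V_1$ is finitely generated, the normal subgroup $A^m$ of $m$-th powers acts trivially on it for some $m\ge1$.

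Repeat this with the $\varphi$-module $V/V_1$. Proposition 4.1 and Noetherianity give a finite filtration of $V$ whose factors are $\varphi$-modules over $\pi/A^m$, for a common $m$.

By induction, each factor is finitely generated over $K(\pi/A^m,\varphi)$. By Lemma 3.3 applied to $A^m$, each factor is finitely generated over $K(\pi,\varphi)$. Hence so is $V$. ∎

## 5. Proofs of Theorems A and B

We use two results of Wall [Wa, Theorems A, B, E, F].

- Suppose that $\pi_1Y$ is finitely presented, $\mathbb Z[\pi_1Y]$ is Noetherian, and every $H_j(\widetilde Y)$ is finitely generated over this ring. Then $Y$ has finite type.
- A connected complex is finitely dominated if and only if it has finite type and is homotopy equivalent to a finite-dimensional complex.

**Proof of Theorem A.** Suppose $X$ has finite type, and put $\varphi=f_\#$. By (F1), each $H_j(\widetilde X)$ is finitely generated over $\mathbb Z\pi$. The based lift $\tilde f$ is a homotopy equivalence with $\tilde f(gx)=\varphi(g)\tilde f(x)$. So $H_j(\widetilde X)$ is a $\varphi$-module.

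By Theorem D it is finitely generated over $\mathbb ZK$, hence over $\mathbb Z\Gamma$. Since $\Gamma$ is virtually polycyclic, $X_\Gamma$ has finite type. Finite dimensionality passes to covers, which gives the statement on finite domination. ∎

For Theorem B we use three further results.

- If $\Gamma$ is torsion-free and virtually polycyclic, then $\operatorname{Wh}(\Gamma)=0$ and $\widetilde K_0(\mathbb Z\Gamma)=0$ [FH].
- Let $M$ be a closed CAT manifold with $\dim M\ge6$ and $\operatorname{Wh}(\pi_1M)=0$. An epimorphism $\chi:\pi_1M\to\mathbb Z$ with $M_{\ker\chi}$ finitely dominated is induced by a CAT bundle projection ([Fa], [Si], with [KS] for TOP).
- Let $p:M\to B$ be a $\pi_1$-surjective map of closed manifolds with homotopy finite homotopy fiber, where $\dim M\ne4$ and $B$ is aspherical and PL. Assume that $\pi_1B$ satisfies the Farrell–Jones conjectures, as solvable groups do. Assume also that its nontrivial cyclic subgroups can be oriented compatibly with inclusion and conjugation. If $\operatorname{Wh}(\pi_1M)=0$, then $p$ is homotopic to an approximate fibration [FLS, §0.4].

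**Proof of Theorem B.** Part (1) follows from Theorem A and the first two results.

(2) The chain $\varphi^n(\pi)$ is strictly decreasing, so $K$ has infinite index. In a finitely generated nilpotent group, a subgroup of infinite index has image of infinite index in the abelianization. So some epimorphism $\pi\to\mathbb Z$ vanishes on $K$.

(3) Here $K=G$, so $M$ fibers by (1). Write $M_G=F\times\mathbb R$, with deck transformation $\delta(x,r)=(\mu x,r+1)$. The map $h$ lifts to a homotopy equivalence $\bar h$ of $M_G$ with $\bar h\delta=\delta^\kappa\bar h$. Restricting to $F=F\times0$ and projecting to $F$ gives the homotopy statement.

Now suppose that $\bar h$ is a CAT automorphism. Call the image of $F$ under any CAT automorphism of $F\times\mathbb R$ a *section*. The region between two disjoint sections is an $h$-cobordism, and it is a product because $\operatorname{Wh}(G)=0$. It therefore determines an isomorphism between the two sections, unique up to pseudo-isotopy. These isomorphisms compose correctly for any three pairwise disjoint sections.

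Any finite set of sections is disjoint from $F\times r$ for large $r$. Comparing through an auxiliary disjoint section therefore gives a well-defined pseudo-isotopy class $\iota(F',F''):F'\to F''$ for any two sections. These classes are compatible with composition and natural under automorphisms. Hence
$$\alpha\longmapsto\iota(\alpha F,F)\circ\alpha|_F$$
is a homomorphism from the automorphism group of $F\times\mathbb R$ to the group of pseudo-isotopy classes of automorphisms of $F$. It sends $\delta$ to $[\mu]$. Take $g$ to represent the image of $\bar h$.

(4) The induced endomorphism of $\pi/K$ is injective, and the images of its powers intersect trivially. It permutes the finite torsion subgroup, which must therefore be trivial. So $\pi/K$ is the fundamental group of a nilmanifold $B$, and the endomorphism is induced by a self-covering $\psi$ of $B$.

Let $p:M\to B$ induce the quotient map. Its homotopy fiber $M_K$ is finitely dominated by Theorem A, and homotopy finite because $\widetilde K_0(\mathbb ZK)=0$. Torsion-free nilpotent groups are bi-orderable, and positive generators orient their cyclic subgroups. So $p$ is homotopic to an approximate fibration.

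Since $B$ is aspherical, $pf\simeq\psi p$. The induced self-map of $M_K$ is an isomorphism on all homotopy groups, so this square is a homotopy pullback. ∎

## 6. Proof of Theorem C

We construct a cobordism $W$ which is diffeomorphic to two copies of itself glued end to end. Closing it up gives $M$.

### 6.1. An identity in the group ring

Let $\mathcal O=\mathbb F_2[\xi,\xi^{-1},(1+\xi)^{-1}]$. This is the ring of $S$-integers of $\mathbb F_2(\xi)$ for $S=\{0,1,\infty\}$. Bux [Bu] proved that the $S$-integral points of a Borel subgroup of a Chevalley group over a global function field form a group of type $F_{|S|-1}$. Thus $G\cap SL_3(\mathcal O)$ is finitely presented. The quotient of $G$ by this subgroup is $\mathcal O^\times\cong\mathbb Z^2$, so $G$ is finitely presented.

Write $E_{ij}(a)$ for the elementary matrices, and put
$$y=E_{12}(1),\qquad z=E_{13}(1),\qquad v=E_{23}(1),$$
$$s=\operatorname{diag}(\xi^{-1},1,1),\qquad u=\operatorname{diag}(1,(1+\xi)^{-1},1).$$
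Let $y'=s^{-1}ys=E_{12}(\xi)$. The elements $y,y',z$ are commuting involutions. Both $u$ and $v$ commute with $s$ and $z$, and
$$uyu^{-1}=yy',\qquad vyv^{-1}=yz.$$
Define
$$T=2s(1-z)(1+y)\in\mathbb ZG.$$

The relation $uyu^{-1}=yy'$ is Baumslag's [Ba]. The choice of $T$ was suggested by the use of lamplighter group rings to encode computations, as in [Gr]. The next lemma is an elementary strong shift equivalence in the sense of Williams [Wi].

**Lemma 6.1.** *There are a $1\times2$ matrix $P$ and a $2\times1$ matrix $Q$ over $\mathbb ZG$ with $PQ=T$ and $QP=\operatorname{diag}(T,T)$.*

*Proof.* Put
$$P_0=(1+y,\ 1-y),\qquad Q_0=\begin{pmatrix}s(1-z)(1+y)\\ s(1-z)(1-y)\end{pmatrix}.$$
Then
$$P_0Q_0=s(1-z)\big[(1+y')(1+y)+(1-y')(1-y)\big]=2s(1-z)(1+yy')=uTu^{-1}.$$
Since $y^2=1$ and $(1-z)(1+yz)=(1-z)(1-y)$, we also have
$$Q_0P_0=\operatorname{diag}\big(T,\ 2s(1-z)(1-y)\big)=\operatorname{diag}(T,vTv^{-1}).$$
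Take $P=u^{-1}P_0\operatorname{diag}(1,v)$ and $Q=\operatorname{diag}(1,v^{-1})Q_0u$. ∎

**Lemma 6.2.** *Let $\pi=G\times\mathbb Z$ and $\mathcal N=\mathbb Z\pi/\mathbb Z\pi(1-T)$. Let $\pi'\le\pi$ have finite index, and let $\Gamma$ be the kernel of a nonzero homomorphism $\chi:\pi'\to\mathbb Z$. Then $\mathcal N$ is not finitely generated over $\mathbb Z\Gamma$.*

*Proof.* Let $H\le G$ consist of the matrices
$$\begin{pmatrix}\xi^j&a&b\\0&1&0\\0&0&1\end{pmatrix},\qquad j\in\mathbb Z,\quad a,b\in\mathbb F_2[\xi^{\pm1}].$$
The subgroup $H_0$ defined by $j=0$ is torsion, and $H/H_0\cong\mathbb Z$. Let $H$ act on $\mathbb Z[1/2]$ through the character $8^j(-1)^{b(1)}$. The element $T\in\mathbb ZH$ acts as $2\cdot\frac18\cdot2\cdot2=1$. So $\mathcal N$ surjects onto
$$J=\mathbb Z\pi\otimes_{\mathbb ZH}\mathbb Z[1/2]=\bigoplus_{gH\in\pi/H}g\otimes\mathbb Z[1/2].$$

Suppose $J$ is finitely generated over $\mathbb Z\Gamma$. Then $\Gamma$ has finitely many orbits on $\pi/H$, hence on $\pi'/(\pi'\cap H)$. So $\chi$ is nonzero on $\pi'\cap H$. Since $\chi$ kills torsion and $H/H_0\cong\mathbb Z$, it follows that $\Gamma\cap H\subset H_0$.

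The orbit of the trivial coset contributes the direct summand
$$\mathbb Z\Gamma\otimes_{\mathbb Z[\Gamma\cap H]}\mathbb Z[1/2].$$
Therefore $\mathbb Z[1/2]$ is finitely generated over $\mathbb Z[\Gamma\cap H]$. This is impossible, because $H_0$ acts by signs. ∎

### 6.2. Matrices acting on links of 2-spheres

Let $N$ be a connected oriented smooth $n$-manifold, $n\ge5$, whose universal cover has deck group $G$. A *link* is a finite ordered family of disjoint oriented 2-spheres in the interior of $N$, each with trivial normal bundle and a chosen lift to $\widetilde N$. Links are considered up to isotopy. A component is *trivial* if it bounds a 3-ball disjoint from the other components.

In dimension 5, homotopic links need not be isotopic. We therefore use the following three operations, which are well defined on isotopy classes for all $n\ge5$.

*Multiplication by $\pm g$.* Translate the lift of a component by $g\in G$, and change its orientation according to the sign.

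*Parallel copies.* Replace a component $S$ by $S\times\{p_1,\dots,p_l\}$, $l\ge0$, in a trivialized tubular neighborhood. The result is well defined because $\pi_2SO(n-2)=0$ and the configuration spaces of $\mathbb R^{n-2}$ are connected.

*Sum.* Join two components $S,S'$ by an arc that otherwise misses the link and lifts to an arc between their chosen lifts. Thicken it to a band $D^2\times I$ compatible with the orientations, and form the connected sum $S+S'$ along the band.

To see that the sum is well defined, note that the link has codimension at least 3, so its exterior has fundamental group $G$. Any two admissible arcs are therefore homotopic in the exterior, with their ends moving on its boundary. By general position they are isotopic. A band around a given arc is determined by a path with prescribed ends in the Grassmannian of oriented 2-planes in $\mathbb R^{n-1}$. This Grassmannian is simply connected.

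The operations obey three rules.

**(a)** *Sum is commutative and associative, multiplication by $\pm g$ distributes over it, and summing with a trivial component changes nothing.* For associativity, attach the two bands disjointly to the original spheres. For the last assertion, isotope across the 3-ball.

**(b)** *The sum of two oppositely oriented parallel copies of $S$, with parallel lifts, is trivial.* With a short band, it bounds the 3-ball $(S\setminus\operatorname{int}D^2)\times[p_1,p_2]$.

**(c)** *The sphere $S+S'$ has trivial normal bundle, and its parallel copies are the sums of the corresponding parallel copies of $S$ and $S'$.* Add to the band collars $S\times I$ and $S'\times I$ pointing away from it. This gives an embedded 3-manifold $Y\simeq S\vee S'$ whose boundary consists of $S+S'$ and copies of $S$ and $S'$. The normal bundle of $Y$ is trivial on $S$ and $S'$, hence trivial. The parallel copies of $Y$ prove the assertion.

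Let $L=(L_1,\dots,L_r)$ be a link, and let $x=(x_{ij})$ be an $m\times r$ matrix over $\mathbb ZG$. Define an $m$-component link $xL$ as follows. Write each $x_{ij}$ as a sum of terms $\pm g$. Take one parallel copy of $L_j$ for each term, multiply it by that term, and sum the copies belonging to row $i$. An empty sum is a trivial component.

By (a) and (b), the link $xL$ does not depend on how the entries are written. By (a) and (c),
$$x'(xL)=(x'x)L.\tag{2}$$

Let $N_L$ be the result of surgery on $L$. Framings are unique up to homotopy and reflection, so $N_L$ is well defined up to diffeomorphism relative to $\partial N$.

If $e=E_{ij}(\pm g)$, then $eL$ is obtained from $L$ by a handle slide. Explicitly, after surgery on $L_j$ its parallel copy becomes trivial, so summing it with $L_i$ changes nothing. Thus
$$N_{eL}\cong N_L\quad\text{rel }\partial N.\tag{3}$$

### 6.3. An idempotent cobordism

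Since $n-1\ge4$ and $G$ is finitely presented, there is a closed oriented smooth $(n-1)$-manifold $B$ with $\pi_1B=G$. Put
$$N^{(r)}=(B\times I)\,\#\,r(S^2\times S^{n-2}).$$
Let $\Sigma$ be the link formed by the $r$ spheres $S^2\times\mathrm{pt}$, with chosen lifts. By the disc theorem, the pair $(N^{(r)},\Sigma)$ is independent of the choices up to diffeomorphism relative to the boundary.

For an $r\times r$ matrix $x$ over $\mathbb ZG$, let $W(x)$ be the result of surgery on $x\Sigma$. It is a cobordism from $B$ to $B$.

**Lemma 6.3.** *There are the following diffeomorphisms relative to the boundary.*

1. *$W(x\oplus x')\cong W(x)\cup_BW(x')$.*
2. *$W(ex)\cong W(x)$ if $e$ is a product of elementary matrices.*
3. *$W(x)\cong W(x')$ if column $j$ of $x$ is the $j$-th standard basis vector and $x'$ is obtained by deleting row $j$ and column $j$.*

*Proof.* For the first statement, perform the two constructions in the two halves of $B\times I$. The second follows from equations (2) and (3).

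For the third, the components of $x\Sigma$ other than the $j$-th use no copy of $\Sigma_j$. They may therefore be formed away from the $j$-th connected summand. Surgery on them gives $W(x')\#(S^2\times S^{n-2})$. This is the result of attaching a trivial 2-handle to $W(x')\times I$, with belt sphere $\mathrm{pt}\times S^{n-2}$.

The remaining component uses exactly one copy of $\Sigma_j$, and its bands can be chosen to miss the belt sphere. So it meets the belt sphere transversely in exactly one point. By the handle cancellation theorem, surgery on it gives $W(x')$. ∎

Take $P,Q$ from Lemma 6.1, and put
$$x=\begin{pmatrix}1&P\\Q&I_2\end{pmatrix}.$$
Elementary row operations transform $x$ into each of
$$\begin{pmatrix}1-PQ&0\\Q&I_2\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}1&P\\0&I_2-QP\end{pmatrix}.$$
Set $W=W(1-T)$. Lemma 6.3 gives
$$W\cong W(x)\cong W\big((1-T)\oplus(1-T)\big)\cong W\cup_BW\tag{4}$$
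relative to the boundary.

### 6.4. The manifold

Let $M$ be obtained by identifying the two ends of $W$. It arises from $B\times S^1$ by a connected sum with $S^2\times S^{n-2}$, followed by surgery on a 2-sphere. The trace $Z$ of these operations has one 2-handle and one 3-handle, and
$$Z\simeq\big((B\times S^1)\vee S^2\big)\cup_{(1-T)[S^2]}e^3.$$
Seen from $M$, the handles have indices $n-1$ and $n-2$, both at least 3. So $M\to Z$ is 2-connected. In particular $\pi=\pi_1M=G\times\mathbb Z$.

The cover $M_k$ consists of $k$ copies of $W$ glued cyclically. By (4), there is a diffeomorphism $M\to M_k$ which is the identity on a copy of $B$. This proves part (1) of Theorem C.

For part (2), consider the equivariant cellular 2-cochain on $\widetilde Z$ with values in $\mathcal N$ that sends the chosen lift of $S^2$ to the class of $1$ and vanishes over $B\times S^1$. It is a cocycle, because the new 3-cell is attached along $(1-T)[S^2]$. Its evaluation map $H_2(\widetilde Z)\to\mathcal N$ is onto. Since $M\to Z$ is 2-connected, it restricts to a class $\omega\in H^2(M;\mathcal N)$ whose evaluation $H_2(\widetilde M)\to\mathcal N$ is also onto.

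Let $\Gamma=\ker\chi$, and suppose $M_\Gamma$ is homotopy equivalent to a complex $Y$ with finite 2-skeleton. The pullback of $\omega$ is represented by a $\mathbb Z\Gamma$-linear map $C_2(\widetilde Y)\to\mathcal N$. This map is onto, since it is already onto when restricted to cycles. Hence $\mathcal N$ is finitely generated over $\mathbb Z\Gamma$, contradicting Lemma 6.2.

Finally, if a finite cover of $M$ fibered over $S^1$, the associated infinite cyclic cover would be homotopy equivalent to a closed manifold. Part (2) excludes this. ∎
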